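\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}

\title[Chain link surgeries and averaging]{On chain link surgeries bounding rational homology balls: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on a partial classification by Simone, Brejevs and Simone determined which chain link surgeries $Y^{\pm1}_{\ba}$ bound rational homology balls, for every string $\ba$ but one. We give a short proof of their theorem from the same starting point. The argument needs no sharp 4-manifolds, cubiquity, uniqueness of lattice embeddings or computer calculation. Its main step is to sum the norms of characteristic vectors over a coset of a metaboliser.
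\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a rational homology 3-sphere ($\QQ S^3$) does not bound a smooth rational homology 4-ball ($\QQ B^4$) is to rule out the lattice embedding that Donaldson's theorem would provide. This article concerns surgeries on chain links for which the embedding does exist, so that a finer argument is required. These manifolds are double branched covers of quasi-alternating 3-braid closures, and they arise in the study of the $\chi$-slice--ribbon conjecture in~\cite{BS}.

\subsection{Surgeries on twisted chain links}
We keep the conventions of~\cite{BS,Simone}. The chain link $L^t_n$ is a closed necklace of $n$ unknots, in which neighbours are joined by identical two-crossing clasps and the two strands of the first component carry $t$ half-twists \cite[Figure~1]{BS}. For $n=1$ it is a twist knot: $L_1^{-1}$ and $L_1^0$ are unknots, and $L_1^1$ is the left-handed trefoil.

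A \emph{string} is a tuple $\ba=(a_1,\dots,a_n)$ of integers $a_i\ge2$, not all equal to $2$, taken up to rotation and reversal. For $n\ge2$, let $Y^t_\ba$ be the result of $(-a_1,\dots,-a_n)$-surgery on $L^t_n$. For $n=1$ the surgery coefficient is instead $-a_1+2(-1)^t$. The sets of strings in the next two statements are defined in Section~\ref{sec:strings}.

\begin{thm}[Theorem 1.7 in \cite{Simone}]\label{thm:simone}
If $\ba\notin\cS_{1a}\cup\cO$, then $Y^1_\ba$ bounds a $\QQ B^4$ if and only if $\ba\in(\cS_1\setminus\cS_{1a})\cup\cS_1^*$.
\end{thm}

The main theorem of Brejevs and Simone extends this to the infinite family $\cS_{1a}$ and to two of the three strings in $\cO$.

\begin{thm}[\cite{BS}]\label{thm:main}
Let $\ba$ be a string other than $\mathbf 3_6=(3,3,3,3,3,3)$.
\begin{enumerate}
\item $Y^{-1}_\ba$ bounds a $\QQ B^4$ if and only if $\ba\in\cS_1\cup(\cS_1^*\setminus\cS_{1a}^*)$.
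\item $Y^{1}_\ba$ bounds a $\QQ B^4$ if and only if $\ba\in(\cS_1\setminus\cS_{1a})\cup\cS_1^*$.
\end{enumerate}
\end{thm}

We give a new proof of Theorem~\ref{thm:main}. Like the original, it takes Theorem~\ref{thm:simone} as known, so the task is to treat the strings which that theorem leaves out. No result of~\cite{BS} is used. Put $I(\ba)=\sum_i(a_i-3)$; this equals $-4$ throughout $\cS_{1a}$.

\begin{prop}\label{prop:family}
If $I(\ba)\le-4$ and $t>0$ is odd, then $Y^t_\ba$ does not bound a $\QQ B^4$.
\end{prop}

\begin{prop}\label{prop:sporadic}
If $\ba\in\cO\setminus\{\mathbf 3_6\}$ and $t$ is odd, then $Y^t_\ba$ does not bound a $\QQ B^4$.
\end{prop}

Whether $Y^{\pm1}_{\mathbf 3_6}$ bounds a $\QQ B^4$ is left as a question in~\cite{BS}, and we do not answer it.

\subsection{Summary of the proof and earlier work}
The proof in~\cite{BS} applies the cubiquity obstruction of Greene--Jabuka and Greene--Owens~\cite{GJ,GO}. It first shows that certain surgery traces are sharp, by induction with the surgery exact triangle. For $\cS_{1a}$, it then extracts a uniqueness statement for embeddings from the lattice analysis in~\cite{Simone}, and follows that embedding through a sequence of blowups and blowdowns. The two strings in $\cO\setminus\{\mathbf 3_6\}$ are checked by computer.

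Here the only property of $\cS_{1a}$ that matters is the value of $I$. We show that if $I(\ba)\le-4$, then the Wu element has odd coordinates in \emph{every} embedding (Theorem~\ref{thm:wu}). This is automatic for odd determinant, but not for even determinant. Since the Wu element is represented by a disc bounded by a twist knot, Proposition~\ref{prop:family} then follows from the genus bound given by the $\tau$-invariant. Proposition~\ref{prop:sporadic} is proved by counting spin structures.

Several ideas come from elsewhere. The Wu element appears in Lisca's work on 3-braids~\cite{Lisca}, and the parity of its coordinates is central to~\cite{BS} and to the later article~\cite{CSSSZ}. Part of $\cS_{1a}$ was excluded in \cite[Lemma~4.2]{Simone}. Our use of $\tau$ was suggested by Baldwin's calculation~\cite{Baldwin} of one correction term of $Y^1_\ba$, which equals $2$ on $\cS_{1a}$. Correction terms were summed over subgroups in~\cite{GRS}, and those of lens spaces were expressed through Bernoulli functions in~\cite{JRW}. Finally, the sums in Section~\ref{sec:sums} are the classical expressions for real quadratic partial zeta values at zero; see \cite{Shintani,Zagier} and \cite[Theorem~4.1.1]{Yamamoto}. The identity we need for them is not new, but we include its elementary proof, which follows Shintani's method.

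\subsection{Organisation of the Paper}
Section~\ref{sec:strings} defines the sets of strings, and Section~\ref{sec:obstructions} states the general facts about 4-manifolds that we use. Section~\ref{sec:sums} proves two lemmas on plane lattices, which are applied to the Wu element in Section~\ref{sec:wu}. The two propositions and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}.

\section{Dual Strings and the Sets $\cS_1$ and $\cO$}\label{sec:strings}

The \emph{linear dual} pairs of tuples are those obtained from the pair $(2),(2)$ by repeating the following move: prefix a $2$ to one tuple and add $1$ to the first entry of the other. Write $2^{[x]}$ for $x$ consecutive $2$s. The \emph{cyclic dual} of the string
\[
\ba=(2^{[x_1]},3+y_1,\dots,2^{[x_m]},3+y_m)\quad\text{is}\quad \bd=(3+x_1,2^{[y_1]},\dots,3+x_m,2^{[y_m]}).
\]
Thus $I(\bd)=-I(\ba)$. By Lemma~2.3 in~\cite{Simone},
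\begin{equation}\label{eq:dual}
-Y^t_\ba\cong Y^{-t}_\bd .
\end{equation}

Let $(b_1,\dots,b_k)$ and $(c_1,\dots,c_l)$ range over linear dual pairs, and set:
\begin{itemize}
\item $\cS_{1a}=\{(b_1,\dots,b_k,2,c_l,\dots,c_1,2)\mid k+l\ge3\}$;
\item $\cS_{1b}=\{(b_1,\dots,b_k,2,c_l,\dots,c_1,5)\}$;
\item $\cS_{1c}=\{(b_1,\dots,b_k,3,c_l,\dots,c_1,3)\}$;
\item $\cS_{1d}=\{(2,b_1+1,b_2,\dots,b_{k-1},b_k+1,2,2,c_l+1,c_{l-1},\dots,c_2,c_1+1,2)\mid k+l\ge3\}$, where a tuple of length one has its entry raised by $2$;
\item $\cS_{1e}=\{(2,3+x,2,3,3,2^{[x-1]},3,3)\mid x\ge1\}\cup\{(2,3,2,3,4,3)\}$;
\item $\cO=\{(6,2,2,2,6,2,2,2),\ (4,2,4,2,4,2,4,2),\ \mathbf 3_6\}$.
\end{itemize}
The union of the first five sets is $\cS_1$, and an asterisk denotes the set of cyclic duals. Each string in $\cO$ is its own cyclic dual.

The values of $I$ on a linear dual pair sum to $-2$, since the move preserves this sum. Hence $I$ takes the values $-4,-1,-2,-2,-1,0$ on the six sets above. In particular,
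\begin{equation}\label{eq:signs}
I<0\text{ on }\cS_1,\qquad I=0\text{ on }\cO,\qquad I>0\text{ on }\cS_1^*.
\end{equation}

\section{The Obstructions}\label{sec:obstructions}

All 4-manifolds are smooth, compact and oriented. We write $\langle\,,\rangle$ and $\|\cdot\|$ for positive-definite inner products and their norms, and $|x|_1=\sum_i|x_i|$ for $x\in\ZZ^n$.

\subsection{Definite manifolds}
Let $Z$ be a closed negative-definite 4-manifold. Donaldson's theorem~\cite{Donaldson} identifies $H_2(Z)/\mathrm{Tors}$, with its intersection form negated, with the Euclidean lattice $\ZZ^{b_2(Z)}$.

\begin{thm}[Theorem 1.1 in \cite{OStau}]\label{thm:tau}
Suppose that $b_1(Z)=0$, and let $Z^\circ$ be the complement of an open ball in $Z$. If a knot $J\subset\partial Z^\circ$ bounds a smooth disc in $Z^\circ$ of class $x$, then $2\tau(J)+|x|_1\le\|x\|^2$.
\end{thm}

\begin{thm}[Theorems 1.2 and 9.6 in \cite{OSd}]\label{thm:d}
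The correction terms of a $\QQ S^3$ satisfy $d(-Y,\ft)=-d(Y,\ft)$, and $d(Y,\ft)=0$ if $\ft$ extends over a $\QQ B^4$. If $Y$ bounds a negative-definite 4-manifold $X$ with spin$^c$ structure $\fs$, then
\[
d(Y,\fs|_Y)-\tfrac14\bigl(c_1(\fs)^2+b_2(X)\bigr)
\]
is a non-negative even integer.
\end{thm}

We also recall that if $Y$ bounds a rational homology ball $W$, then the image of $H^2(W)\to H^2(Y)$ has order $|H^2(Y)|^{1/2}$ \cite[Lemma~3]{CG}.

\subsection{The surgery trace}
Let $n\ge3$ and let $t$ be odd. Write $X^t_\ba$ for the trace of the surgery defining $Y^t_\ba$. Orient $L^t_n$ so that its first $n-1$ clasps are positive. The two strands in each of these clasps are then antiparallel, and the last clasp is negative. Let $\Lambda_\ba$ be $H_2(X^t_\ba)$ with its intersection form negated. In the basis $v_1,\dots,v_n$ given by the 2-handles,
\[
\|v_i\|^2=a_i,\qquad\langle v_i,v_{i+1}\rangle=-1\ \ (1\le i<n),\qquad\langle v_n,v_1\rangle=1,
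\]
and all other products vanish. This form is positive definite, because
\[
\Bigl\|\sum_i x_iv_i\Bigr\|^2=\sum_i(a_i-2)x_i^2+\sum_{i<n}(x_i-x_{i+1})^2+(x_n+x_1)^2 .
\]
The \emph{Wu element} $w=v_1+\dots+v_n$ satisfies
\begin{equation}\label{eq:wu}
\langle w,v_i\rangle\equiv a_i\pmod2,\qquad\|w\|^2=n+I(\ba)+4.
\end{equation}

\section{Sails and Bernoulli Sums}\label{sec:sums}

\subsection{Sails}
We use the usual picture of periodic Hirzebruch--Jung continued fractions \cite[\S2]{Hirzebruch}. Let $A\in SL_2(\ZZ)$ have trace greater than $2$. Its eigenlines cut $\RR^2$ into four open quadrants. Fix a quadrant $C$ in which $A$ moves rays anticlockwise. For a lattice $N\subset\QQ^2$ with $AN=N$, let $\det_N$ be the positive multiple of $\det$ that takes the values $\pm1$ on bases of $N$.

The \emph{sail} of $N$ is the sequence $(u_i)_{i\in\ZZ}$ of points of $N$ on the boundary of the convex hull of $C\cap N$, listed anticlockwise. There are integers $c_i\ge2$ and $k\ge1$ such that
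\begin{equation}\label{eq:sail}
{\det}_N(u_i,u_{i+1})=1,\qquad u_{i-1}+u_{i+1}=c_iu_i,\qquad Au_i=u_{i+k}.
\end{equation}
Conversely, every string $(c_1,\dots,c_k)$ occurs in this way with $N=\ZZ^2$: extend it periodically, let $u_0,u_1$ be the standard basis, and define the other $u_i$ and $A$ by~\eqref{eq:sail}. We call this $A$ the \emph{matrix of the string}.

Put $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

\begin{lem}\label{lem:trace}
Let $T$ be an automorphism of $N$ with $\tr T>2$ and $Tu_i=u_{i+r}$ for all $i$, where $r\ge1$. Then $T=U^{c_1-2}V\cdots U^{c_r-2}V$ in some basis of $N$, and
\[
\sum_{i=1}^r(c_i-1)\le\tr T-1.
\]
\end{lem}

\begin{proof}
To pass from the basis $(u_i,u_i-u_{i-1})$ to the basis $(u_{i+1},u_{i+1}-u_i)$, add the first vector to the second $c_i-2$ times, and then add the second to the first. This gives the stated word, whose length is $\sum(c_i-1)$. Both letters occur because $\tr T>2$. So some rotation of the word begins with $UV$, which has positive entries and trace $3$. Each further letter keeps the entries positive and raises the trace by at least $1$.
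\end{proof}

\subsection{Bernoulli sums}
Let $\{x\}$ be the fractional part of $x$. Put $P_1(x)=\{x\}-\frac12$ for $x\notin\ZZ$ and $P_1(x)=0$ for $x\in\ZZ$, and put $P_2(x)=(\{x\}-\frac12)^2-\frac1{12}$. Then $P_1$ is odd and $P_2$ is even.

\begin{definition}
Let $m\in\QQ^2\setminus N$ satisfy $(A+1)m\in N$. With $\alpha_i=\det_N(u_i,m)$, set
\[
D_N(m)=\sum_{i=1}^k\Bigl(\frac{c_i}2P_2(\alpha_i)-P_1(\alpha_i)P_1(\alpha_{i+1})\Bigr).
\]
\end{definition}

Note that $\alpha_{i+k}\equiv-\alpha_i\pmod\ZZ$. Also, no two consecutive $\alpha_i$ are integers, since $m\notin N$.

\begin{lem}\label{lem:distribution}
Suppose that $N\supset\ZZ^2$. Let $\Omega=m_0+N$ be a coset with $0\notin\Omega$, $A\Omega=\Omega$ and $(A+1)\Omega\subset\ZZ^2$. Then
\[
D_N(m_0)=\sum_{m\in\Omega/\ZZ^2}D_{\ZZ^2}(m).
\]
\end{lem}

\begin{proof}
We express both sides as the constant term of one series. Choose a linear function $\xi$ that is positive on $C$ and satisfies $\xi\circ A=\varepsilon\xi$ for some $\varepsilon>0$. Let $u,u'\in C\cap\QQ^2$ be in anticlockwise order, and let $\Theta\subset\QQ^2\setminus\{0\}$ be a coset of a lattice. For $s>0$, sum $e^{-s\xi(m)}$ over the points $m\in\Theta$ in the sector spanned by $u$ and $u'$, giving weight $\frac12$ to points on the two bounding rays.

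If $\Theta=(x+\ZZ)u+(x'+\ZZ)u'$, the sum is $g_x(s\xi(u))\,g_{x'}(s\xi(u'))$, where
\[
g_x(s)=\sum_{y\in x+\ZZ,\ y\ge0}e^{-sy}=\frac1s-P_1(x)+\frac s2P_2(x)+O(s^2)
\]
and the term $y=0$, if present, is halved. Its Laurent expansion at $s=0$ has constant term
\begin{equation}\label{eq:constant}
P_1(x)P_1(x')+\frac{\xi(u)}{2\xi(u')}P_2(x)+\frac{\xi(u')}{2\xi(u)}P_2(x').
\end{equation}
After rescaling $u$ and $u'$, any $\Theta$ is a finite disjoint union of cosets of this form. So the constant term $z(\Theta;u,u')$ of the sum is always defined. It is additive when $\Theta$ or the sector is subdivided.

Applying $A$ to both $\Theta$ and the sector replaces $s$ by $\varepsilon s$, which does not change $z$. Hence, for $u'$ between $u$ and $Au$,
\[
z(\Omega;u,Au)=z(\Omega;Au,Au')+z(\Omega;u',Au)=z(\Omega;u',Au').
\]
Every ray in $C$ is carried into the sector from $u$ to $Au$ by a power of $A$. Therefore $z(\Omega;u,Au)$ is independent of $u$.

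Now take $u=u_1$ and subdivide along the sail of $N$. We have $m_0=-\alpha_{i+1}u_i+\alpha_iu_{i+1}$, so the $i$th sector contributes~\eqref{eq:constant} with $(x,x')=(-\alpha_{i+1},\alpha_i)$. Both $P_2(\alpha_i)$ and $\xi(u_{i+1})/\xi(u_i)$ have period $k$. In the sum over $1\le i\le k$, the coefficient of $P_2(\alpha_i)$ is therefore
\[
\frac{\xi(u_{i-1})+\xi(u_{i+1})}{2\xi(u_i)}=\frac{c_i}2 ,
\]
and so $z(\Omega;u,Au)=D_N(m_0)$. If instead we take $u$ on the sail of $\ZZ^2$, the same calculation gives $z(m+\ZZ^2;u,Au)=D_{\ZZ^2}(m)$ for each $m\in\Omega$. Summing over $\Omega/\ZZ^2$ proves the lemma.
\end{proof}

\section{The Wu Element of a Cyclic Lattice}\label{sec:wu}

Fix a string $\ba$ of length $n\ge3$, and write $\Lambda=\Lambda_\ba$. Let $A$ be the matrix of $\ba$, and let $(u_i)$ be the sail of $\ZZ^2$. For $m\in\QQ^2$, put
\[
\alpha_i(m)=\det(u_i,m),\qquad\varphi(m)=\sum_{i=1}^n\alpha_i(m)v_i\in\Lambda\otimes\QQ .
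\]
We first describe the dual lattice $\Lambda^*$ in terms of the plane lattice $\Gamma=(A+1)^{-1}\ZZ^2$.

\begin{lem}\label{lem:dictionary}
The map $\varphi$ induces an isomorphism $\Gamma/\ZZ^2\to\Lambda^*/\Lambda$. For $m,m'\in\Gamma$,
\[
\langle\varphi(m),\varphi(m')\rangle\equiv\det\bigl(m,(A+1)m'\bigr)\pmod\ZZ.
\]
\end{lem}

\begin{proof}
Let $y=m+A^{-1}m$, so that $\alpha_i(m)+\alpha_{i+n}(m)=\alpha_i(y)$. The recurrence in~\eqref{eq:sail} gives
\[
\langle\varphi(m),v_1\rangle=\alpha_0(y),\qquad\langle\varphi(m),v_n\rangle=\alpha_1(y),\qquad\langle\varphi(m),v_i\rangle=0\ \ (1<i<n).
\]
So $\varphi(m)\in\Lambda^*$ exactly when $y\in\ZZ^2$, that is, when $m\in\Gamma$. Also, $\varphi(m)\in\Lambda$ exactly when $m\in\ZZ^2$. Any $\sum x_iv_i\in\Lambda^*$ satisfies $x_{i-1}+x_{i+1}\equiv a_ix_i\pmod\ZZ$ for $1<i<n$. It is therefore congruent modulo $\Lambda$ to $\varphi(m)$, where $m$ is determined by $\alpha_1(m)=x_1$ and $\alpha_2(m)=x_2$. This proves the first claim.

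For the second, we have $\alpha_n(m')\equiv-\alpha_0(m')$ and $\alpha_1(y)\in\ZZ$, so
\[
\langle\varphi(m),\varphi(m')\rangle\equiv\alpha_0(y)\alpha_1(m')-\alpha_1(y)\alpha_0(m')=\det(y,m')=\det\bigl(m,(A+1)m'\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:wu}
Suppose that $I(\ba)\le-4$. In any isometric embedding $\Lambda_\ba\subset\ZZ^n$, every coordinate of the Wu element $w$ is odd.
\end{thm}

\begin{proof}
Let $p=[\ZZ^n:\Lambda]$ and $N=\varphi^{-1}(\ZZ^n)$. By Lemma~\ref{lem:dictionary},
\[
\ZZ^2\subset N\subset\Gamma,\qquad[N:\ZZ^2]=p,\qquad\tr A+2=\det(A+1)=|\Lambda^*/\Lambda|=p^2.
\]
Set $T=(A+1)/p$. Then $\det T=1$ and $\tr T=p>2$, and $T^2=A$ by the Cayley--Hamilton theorem. For $m,m'\in N$, Lemma~\ref{lem:dictionary} shows that
\[
{\det}_N(m,Tm')=\det\bigl(m,(A+1)m'\bigr)\in\ZZ .
\]
Since $\det_N$ is unimodular on $N$, it follows that $TN=N$. As $T$ also preserves $C$, it shifts the sail of $N$ by some $r\ge1$, and $A$ shifts it by $2r$.

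Let $\mathbf 1=(1,\dots,1)\in\ZZ^n$. By~\eqref{eq:wu}, the vector $\frac12(\mathbf 1-w)$ lies in $\Lambda^*$, so it is congruent modulo $\Lambda$ to $\varphi(m_0)$ for some $m_0\in\Gamma$. Then $2m_0\in N$. Suppose that $w$ has an even coordinate, which means that $m_0\notin N$. Since $A$ acts as $-1$ on $\Gamma/\ZZ^2$, the coset $\Omega=m_0+N$ satisfies the hypotheses of Lemma~\ref{lem:distribution}. We derive incompatible bounds on $D_N(m_0)$.

\smallskip\noindent\emph{The lower bound.}
Fix $m\in\Omega$ and write $\alpha_i=\alpha_i(m)$. Set $\kappa_i=\{\alpha_i\}-\frac12$ for $1\le i\le n$, and extend by $\kappa_{i+n}=-\kappa_i$. The vector $K=2\sum_{i=1}^n\kappa_iv_i$ satisfies
\[
K\equiv2\varphi(m)-w\equiv\mathbf 1\pmod{2\ZZ^n}.
\]
All of its coordinates are therefore odd, and
\[
n\le\|K\|^2=4\sum_{i=1}^na_i\kappa_i^2-8\sum_{i=1}^n\kappa_i\kappa_{i+1}.
\]
Here $\kappa_i^2=P_2(\alpha_i)+\frac1{12}$, and $\kappa_i=P_1(\alpha_i)$ unless $\alpha_i\in\ZZ$. If $\alpha_i\in\ZZ$, then $\alpha_{i-1}$ and $\alpha_{i+1}$ are non-integers with integer sum, so $\kappa_{i-1}+\kappa_{i+1}=0$. Replacing such a $\kappa_i$ by $P_1(\alpha_i)=0$ thus leaves the last sum unchanged. Hence
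\[
n\le\tfrac13\sum_ia_i+8D_{\ZZ^2}(m)=n+\tfrac13I(\ba)+8D_{\ZZ^2}(m),
\]
and so $D_{\ZZ^2}(m)\ge\frac16$. Summing over the $p$ classes in $\Omega/\ZZ^2$ gives $D_N(m_0)\ge p/6$.

\smallskip\noindent\emph{The upper bound.}
Let $(u'_j)$ be the sail of $N$, with coefficients $c_j$, and let $\beta_j=\det_N(u'_j,m_0)$. Each $\beta_j$ lies in $\frac12\ZZ$, so $P_1(\beta_j)=0$. Moreover, $P_2(\beta_j)$ equals $\frac16$ if $\beta_j\in\ZZ$, and is negative otherwise. No two consecutive $\beta_j$ are integers, so at most $r$ of $\beta_1,\dots,\beta_{2r}$ are. Applying Lemma~\ref{lem:trace} to $T$, we obtain
\[
D_N(m_0)\le\frac1{12}\sum_{\substack{1\le j\le2r\\ \beta_j\in\ZZ}}c_j\le\frac1{12}\Bigl(2r+\sum_{j=1}^{2r}(c_j-2)\Bigr)=\frac16\sum_{j=1}^r(c_j-1)\le\frac{p-1}6 .
\]
This contradicts the lower bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
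The hypothesis $I(\ba)\le-4$ forces $n\ge5$. Suppose that $Y^t_\ba$ bounds a rational homology ball $W$. Then $Z=X^t_\ba\cup(-W)$ is closed and negative definite, with $b_1=0$ and $b_2=n$. Donaldson's theorem gives an embedding $\Lambda_\ba\subset\ZZ^n$. By Theorem~\ref{thm:wu} and~\eqref{eq:wu},
\[
|w|_1\ge n\ge\|w\|^2 .
\]

In each of the $n-1$ positive clasps of $L^t_n$, take the oriented resolution of one crossing. The other crossing becomes a kink, and once it is removed, the clasp has been replaced by two strands running along the necklace. These $n-1$ band moves turn $L^t_n$ into $L^t_1$. Remove a smaller ball from the 0-handle of $X^t_\ba$ to form $Z^\circ$. The bands and the cores of the 2-handles give a disc in $Z^\circ$ of class $\pm w$. Its boundary $J\subset\partial Z^\circ$ is the mirror of $L^t_1$.

For $t=1$, the knot $J$ is the right-handed trefoil. For any odd $t>0$ it is a positive alternating twist knot, of signature $-2$, so $\tau(J)=1$ by \cite[Theorem~1.4]{OStau}. Theorem~\ref{thm:tau} now gives $2+|w|_1\le\|w\|^2$, a contradiction.
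\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sporadic}]
Write $Y=Y^t_\ba$. By Lemma~\ref{lem:trace}, the matrix $A$ of $\ba$ is conjugate to $T^2$, where $T$ is $U^4V^4$ or $(U^2V^2)^2$. The trace $p$ of $T$ is $18$ or $34$, and $T^2+1=pT$. So Lemma~\ref{lem:dictionary} gives
\[
H^2(Y)\cong\Lambda_\ba^*/\Lambda_\ba\cong(\ZZ/p)^2\cong(\ZZ/2)^2\oplus G,\qquad|G|\text{ odd}.
\]
Choose a spin structure as origin, to identify $\mathrm{Spin}^c(Y)$ with this group. Conjugation becomes negation, so there are exactly four self-conjugate spin$^c$ structures.

Suppose that $Y$ bounds a $\QQ B^4$. The spin$^c$ structures that extend over it form a conjugation-invariant coset $(x,g)+M$ with $|M|=p$. We have $M=M_2\oplus M'$, where $|M_2|=2$ and $M'\subset G$. Invariance gives $2g\in M'$, hence $g\in M'$. The coset therefore contains $x+M_2$, and so two self-conjugate structures have $d=0$.

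On the other hand, Theorem~\ref{thm:d} provides three self-conjugate structures with $d\ne0$.
\begin{itemize}
\item The lattice $\Lambda_\ba$ is even of rank $8$, so $X^t_\ba$ is spin. Its spin structure restricts to one with $d$ even and $d\ge2$.
\item By~\eqref{eq:dual}, $-Y$ bounds $X^{-t}_\ba$. In the same way, this gives a spin structure on $Y$ with $d$ even and $d\le-2$.
\item By~\eqref{eq:wu}, the Poincar\'e dual of $w$ is $c_1(\fs)$ for a spin$^c$ structure $\fs$ on $X^t_\ba$, and $c_1(\fs)^2=-12$. This class vanishes on $Y$, so $\fs|_Y$ is self-conjugate. Its correction term is odd, since $\frac14(-12+8)=-1$.
\end{itemize}
These three are distinct, since their correction terms differ. This makes five self-conjugate structures in all, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:dual}, it is enough to prove (2). For $\ba\notin\cS_{1a}\cup\cO$, this is Theorem~\ref{thm:simone}. Let $\ba\in\cS_{1a}\cup(\cO\setminus\{\mathbf 3_6\})$. Then $\ba\notin(\cS_1\setminus\cS_{1a})\cup\cS_1^*$ by~\eqref{eq:signs}, and $Y^1_\ba$ does not bound a $\QQ B^4$ by Proposition~\ref{prop:family} or Proposition~\ref{prop:sporadic}. So (2) holds for these strings as well.
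\end{proof}

\end{document}
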